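# Basis Encoding Caps the Generalization Threshold of a Quantum Perceptron but Leaves Learning Cryptographically Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** The output of a variational quantum classifier oscillates with its weights, and a replica calculation predicts that fast oscillations produce a first-order learning transition followed by an algorithmically hard phase. We study both effects rigorously in the square-wave quantum perceptron with $N$ spherical weights, $\pm1$ inputs and noiseless labels, letting the frequency $\lambda$ grow with $N$. For every $\lambda\to\infty$ we prove that the optimal generalization error drops from $1/2$ to $0$, and we locate the critical load up to an additive $o(1)$. The replica value holds for $\lambda\ll\sqrt N$. Beyond this scale the binary inputs alias the weights, and the threshold saturates at $\frac12\log_2N+\log_2\log_2N$ plus an explicit constant. Assuming the hardness of learning with errors, we also prove that no efficient classical or quantum learner beats chance at any polynomial load once $\lambda\ge N^{\epsilon}$. A subexponential assumption lowers this frequency to a power of $\ln N$. Thus a logarithmic load determines the rule at every frequency, while at high frequency no polynomial load makes it efficiently learnable.

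## I. Introduction

Expectation values of parametrized quantum circuits are trigonometric polynomials in the rotation angles [1]. Benatti, Gharahi, Gramegna, Mancini and Parisi isolated the effect of this oscillation in a minimal quantum perceptron, first for storage [2] and then for rule inference [3]. Taking $N\to\infty$ at fixed frequency $\lambda$, their replica-symmetric (RS) theory gives a first-order generalization transition at a load growing like $\log_2\lambda$. Above it lies a wide region where message passing fails and efficient learning is expected to be impossible.

At fixed $\lambda$ the RS formula is a theorem for independent weights [4]. Neither that theorem nor the analysis of the square-wave perceptron with binary weights [5] covers frequencies growing with $N$. All-or-nothing theorems [6,7] concern sparse or discrete priors and fix the threshold to relative accuracy $1+o(1)$. On the computational side, periodic neurons are as hard as lattice problems for *Gaussian* inputs [8–10], down to frequencies close to $\ln N$ [10]. Those reductions use rotational invariance, which basis-encoded inputs lack.

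Here we treat the exact model of Ref. [3] for an arbitrary sequence $\lambda=\lambda_N\to\infty$. We prove that: (i) the free entropy is the larger of two explicit branches; (ii) the optimal error jumps from $1/2$ to $0$ where they cross, in a load window of vanishing width; (iii) the logarithmic growth of this threshold stops at $\lambda\asymp\sqrt N$, an effect that the Gaussian-field calculation cannot see; (iv) under standard lattice assumptions and at high enough frequency, the hard phase is hard for *every* efficient algorithm and extends beyond every polynomial load.

## II. Model

In the circuit of Ref. [3], an input $\mathbf x\in\{\pm1\}^N$ is stored in $N$ qubits that control the rotation of a readout qubit. The measured expectation value is $\sin(\lambda\,\mathbf w\cdot\mathbf x/\sqrt N)$, with $\|\mathbf w\|^2=N$. Setting $\theta=\lambda\mathbf w/\sqrt N$, so that $\|\theta\|=\lambda$, the classifier is

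$$g_\theta(\mathbf x)=S(\theta\cdot\mathbf x),\qquad S(t)=(-1)^{\lfloor t/\pi\rfloor}.\tag{1}$$

The square wave $S$ equals $\operatorname{sgn}\sin t$ away from the zeros of the sine. Since the inputs are odd integers,

$$g_{\theta+\pi\mathbf k}=(-1)^{k_1+\dots+k_N}g_\theta,\qquad \mathbf k\in\mathbb Z^N.\tag{2}$$

Up to a global sign, the labels therefore see the weights only modulo $\pi$. A typical component of $\theta$ has size $\sigma=\lambda/\sqrt N$, so this *aliasing* sets in at $\lambda\asymp\sqrt N$. We write $\Lambda=\min\{\lambda,\sqrt N\}$.

## III. Teacher-student setting

The teacher $\theta$ is drawn from the uniform measure $\mu$ on the sphere of radius $\lambda$. It labels $P=\alpha N$ independent uniform inputs $X=(\mathbf x^1,\dots,\mathbf x^P)$ by $\xi^\mu=g_\theta(\mathbf x^\mu)$. The Gardner volume

$$V_N=\mu\{\theta':g_{\theta'}(\mathbf x^\mu)=\xi^\mu\text{ for all }\mu\}=\mathbb P(\xi\mid X)\tag{3}$$

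is also the probability of the observed labels. A *Gibbs student* $\theta'$ is drawn from $\mu$ conditioned on this set, which is the posterior. Its generalization error is

$$D(\theta,\theta')=\mathbb P_{\mathbf x}[g_\theta(\mathbf x)\neq g_{\theta'}(\mathbf x)].\tag{4}$$

A *learner* is any classical or quantum procedure that receives $\lambda$, the classical data $(X,\xi)$ and a fresh input, and predicts its label. Its error is averaged over all sources of randomness, including the teacher.

## IV. Free entropy at arbitrary frequency

Let $p_\sigma$ be the density of $\mathcal N(0,\sigma^2)$ reduced modulo $\pi$, and let $H_\pi(\sigma)=-\int_0^\pi p_\sigma\ln p_\sigma$ be its entropy. We define the *effective frequency*

$$\lambda_{\rm eff}=\sqrt{\frac{N}{2\pi e}}\;e^{H_\pi(\lambda/\sqrt N)}.\tag{5}$$

It is always of order $\Lambda$. It is asymptotic to $\lambda$ for $\lambda\ll\sqrt N$, and to its upper bound $\sqrt{\pi N/2e}$ for $\lambda\gg\sqrt N$. With $H_2$ the binary entropy in nats and $\Phi$ the normal distribution function, let $C_H=\int_{\mathbb R}H_2(\Phi(v))\,dv$, the constant of Ref. [3], and

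$$a(\alpha)=\ln(\alpha\lambda_{\rm eff})+c_0,\qquad c_0=\ln\frac{C_H}{\pi}+\frac12.\tag{6}$$

For any $\lambda\to\infty$ and any load $\alpha\asymp\ln\Lambda$, we prove (Theorem 1, Appendix D) that

$$\frac1N\ln V_N+\min\{\alpha\ln2,\ a(\alpha)\}\longrightarrow0\quad\text{in probability}.\tag{7}$$

The first branch counts students that are uncorrelated with the teacher and fit each label by chance. The second counts students close to the teacher or to one of its aliases.

## V. Results

*First-order learning transition.*—The branches cross at the larger root $\alpha_{\rm eq}$ of

$$\alpha_{\rm eq}\ln2-\ln\alpha_{\rm eq}=\ln\lambda_{\rm eff}+c_0.\tag{8}$$

Fix $\eta>0$. For $\alpha\le\alpha_{\rm eq}-\eta$, every learner has error at least $1/2-o(1)$, whatever its running time. For $\alpha\ge\alpha_{\rm eq}+\eta$, the error of a Gibbs student tends to zero (Theorem 2, Appendix D). The statement holds along every sequence $\lambda_N\to\infty$, so it is uniform in $\lambda$. In particular, both $o(1)$ terms are smaller than $\eta$ for all $\lambda\ge\lambda_\eta$ and $N\ge N_\eta$, which includes large fixed frequencies.

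*Saturation by aliasing.*—For $\lambda\ll\sqrt N$, Eq. (8) proves the large-frequency coexistence law derived heuristically in Ref. [3], including its constant. For $\lambda\asymp\sqrt N$ that law is corrected through Eq. (5). For $\lambda\gg\sqrt N$ it fails altogether, and

$$\alpha_{\rm eq}=\frac12\log_2N+\log_2\log_2N+\log_2\frac{C_H}{\sqrt{8\pi}}+o(1).\tag{9}$$

No frequency delays generalization beyond this load.

*Hardness for all efficient algorithms.*—Learning with errors (LWE) is the problem of distinguishing noisy linear equations modulo a prime from random ones. It is at least as hard as approximating worst-case lattice problems on a quantum computer [12]. We reduce it to learning the classifier (1) (Theorem 3, Appendix E).

If LWE with polynomial modulus is hard, then for $\lambda\ge N^\epsilon$ no polynomial-time learner reaches error $1/2-1/\mathrm{poly}(N)$. If LWE is subexponentially hard with exponent $\kappa$, beating chance takes time

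$$\exp\!\big(c\,\Lambda^{2\kappa/(1+2\kappa)}\big)\qquad\text{whenever }\ \Lambda\ge C(\ln N)^{1+1/(2\kappa)}.\tag{10}$$

The reduction splits the qubits into blocks and hides one secret sign in each. Flipping the sign of a block preserves the spherical prior, so sign flips can replace the random rotation used for Gaussian inputs. LWE with binary sample vectors was studied in Ref. [11], but with a secret uniform modulo the prime. In our variables that corresponds to $\lambda\gtrsim\sqrt N$.

## VI. Discussions

Periodic readout has a bounded statistical cost: the load (9) suffices at every frequency. Its computational cost is far larger. Under the stated assumptions, the hard phase starts at the logarithmic load (8) and covers all polynomial loads, even for a quantum learner given classical data.

Our threshold is asymptotic in $\lambda$, so it does not locate the critical endpoint $\lambda_c\simeq1.944$ reported in Ref. [3]. The hardness result is conditional and needs a growing frequency. It gives a stretched exponential rather than the message-passing scale $e^{\lambda^2}/\lambda^4$. Open problems include closing this gap and determining the sharp threshold for finite-shot readout.

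## Appendix A: The aliased prior

Here we collect the properties of the spherical measure modulo $\pi$. Throughout, $N$ is large, and $C,c>0$ are absolute constants that may change from line to line. The abbreviation w.h.p. means with probability tending to one, and $o_P(N)$ denotes a variable whose ratio to $N$ tends to zero in probability.

Let $\|v\|_\pi$ be the Euclidean distance from $v\in\mathbb R^n$ to $\pi\mathbb Z^n$. It obeys the triangle inequality. Since $|\cos t|\le e^{-t^2/2}$ for $|t|\le\pi/2$,

$$\rho(v):=\mathbb E_{\mathbf x}e^{iv\cdot\mathbf x}=\prod_j\cos v_j,\qquad|\rho(v)|\le e^{-\|v\|_\pi^2/2}.\tag{A1}$$

The function $H_\pi(\sigma)-\ln\min\{\sigma,1\}$ is continuous, with limits $\frac12\ln2\pi e$ at $0$ and $\ln\pi$ at $\infty$. This gives the properties stated after Eq. (5). It also shows that $H_\pi(\sigma')-H_\pi(\sigma)\to0$ whenever $\sigma'/\sigma\to1$.

**Proposition 1.**

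(a) Under $\mu$, any $N-2$ coordinates have a density at most $2\sqrt N$ times that of $\mathcal N(0,\sigma^2I)$.

(b) For a set $J$ of $n\le N-2$ coordinates, an integer $l\ne0$, $y\in\mathbb R^N$ and $r>0$,

$$\mu\{\|(l\theta-y)_J\|_\pi\le r\}\le2\sqrt N\Big(\frac{Cr}{\Lambda}\sqrt{\frac Nn}\Big)^n.$$

In particular, $\mu\{\|l\theta-y\|_\pi\le r\}\le(Cr/\Lambda)^N$ for $r\ge1/N$.

(c) Any random $y\in\mathbb R^{N-2}$ obeying the density bound in (a) satisfies $\sum_j\ln p_\sigma(y_j)=-NH_\pi(\sigma)+o_P(N)$.

*Proof.* (a) The $N-2$ coordinates are uniform in the ball of radius $\lambda$. The density ratio is thus at most $\Gamma(N/2)(2/N)^{N/2-1}e^{N/2}$, which is at most $2\sqrt N$ by Stirling's formula.

(b) We have $p_{|l|\sigma}\le(\sqrt{2\pi}\,\sigma)^{-1}+\pi^{-1}\le\sqrt N/\Lambda$. An $n$-dimensional ball of radius $r$ has volume at most $(2\pi er^2/n)^{n/2}$. Combine these bounds with (a). For the last claim take $n=N-2$ and absorb polynomial factors into $C^N$.

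(c) For standard normal $z$, the variance of $\ln p_\sigma(\sigma z)$ is bounded uniformly in $\sigma$. Indeed, for $\sigma\ge1$ the density $p_\sigma$ lies between positive constants, and for $\sigma\le1$ we have $|\ln(\sigma p_\sigma(\sigma z))|\le1+z^2/2$. By Chebyshev's inequality and the density bound, a deviation of $\epsilon N$ from $-(N-2)H_\pi$ has probability $O(\epsilon^{-2}N^{-1/2})$. Finally, $|H_\pi(\sigma)|=O(\ln N)$. ∎

Set $K=\lfloor\Lambda^{1/10}\rfloor$. Let $B$ be the first $\lceil N/K\rceil$ coordinates and $A$ the remaining ones. We call $\theta$ *regular* if

$$\|k\theta_B\|_\pi\ge K^2\qquad\text{for }1\le k\le2K.\tag{A2}$$

By Proposition 1(b), regularity fails with probability at most $4K\sqrt N(CK^{5/2}/\Lambda)^{|B|}\le e^{-N^{0.9}}$. The same bound holds on a sphere of radius $(1+o(1))\lambda$.

The *discrepancy* of a random angle $T$ modulo $2\pi$ is $\operatorname{disc}T=\sup_I|\mathbb P(T\in I)-|I|/2\pi|$, the supremum being over arcs. The Erdős–Turán inequality [15] states that, for every integer $L\ge1$,

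$$\operatorname{disc}(v\cdot\mathbf x)\le C\Big(\frac1L+\sum_{k=1}^L\frac{|\rho(kv)|}{k}\Big).\tag{A3}$$

For regular $\theta$, both $\theta\cdot\mathbf x$ and $\theta_B\cdot\mathbf x_B$ therefore have discrepancy at most $C/K$.

## Appendix B: Correlation of two classifiers

Here we replace the Gaussian approximation of the local fields by a Fourier estimate that is valid at all frequencies. Define

$$\Gamma=\mathbb E_{\mathbf x}\,g_\theta g_{\theta'}=1-2D,\qquad d(\theta,\theta')=\min_\pm\|\theta\pm\theta'\|_\pi.$$

A *resonance* of $(\theta,\theta')$ is a pair of odd integers $k,l$ with $|k|,|l|\le K$ and $\|k\theta-l\theta'\|_\pi\le r_0:=2\sqrt{\ln K}$.

**Proposition 2.** Let $\theta$ and $\theta'$ be regular.

(a) If there is no resonance, then $|\Gamma|\le K^{-1/2}$.

(b) In all cases $1-|\Gamma|\ge c_1\min\{1,d\}-K^{-1/2}$, for an absolute constant $c_1\in(0,1)$.

*Proof.* The Fourier coefficients of $S$ vanish for even $k$ and have modulus $f_k=2/(\pi|k|)$ for odd $k$, with $\sum_kf_k^2=1$. Let $F$ be the Fejér mean of $S$ of order $K$. Then $|F|\le1$, and the total variation of $F$ over a period is at most that of $S$. Parseval's identity gives

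$$\int_0^{2\pi}|S-F|=\int_0^{2\pi}(1-SF)=O(\ln K/K).$$

By Koksma's inequality [15], the expectation of a function of an angle differs from its uniform average by at most its total variation times the discrepancy. Hence $\mathbb E_{\mathbf x}|S-F|(\theta\cdot\mathbf x)=O(\ln K/K)$, and likewise for $\theta'$.

Replace $S$ by $F$ in $\Gamma$ and expand. By Eq. (A1), nonresonant pairs have $|\rho(k\theta-l\theta')|\le K^{-2}$, so

$$|\Gamma|\le\sum_{(k,l)\text{ resonant}}f_kf_l\,e^{-\|k\theta-l\theta'\|_\pi^2/2}+K^{-1/2}.\tag{B1}$$

This proves (a).

Two distinct resonances $(k,l)$ and $(k',l)$ would give $\|(k-k')\theta\|_\pi\le2r_0<K^2$, contradicting Eq. (A2). The same holds with the roles of $\theta$ and $\theta'$ exchanged. The resonances thus form a partial matching.

Suppose $d>r_0$. Then $k=1$ is either unmatched or matched with some $|l|\ge3$. Using $2f_kf_l=f_k^2+f_l^2-(f_k-f_l)^2$, the sum in Eq. (B1) is at most $1-(f_1-f_3)^2/2$.

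Suppose $d\le r_0$, and choose $e=\pm1$ with $d=\|\theta-e\theta'\|_\pi$. For $l\ne ek$ we have $\|k\theta-l\theta'\|_\pi\ge K^2-Kr_0>r_0$. The sum is therefore at most

$$\sum_{|k|\le K}f_k^2\,e^{-\|k(\theta-e\theta')\|_\pi^2/2}.$$

If $d\ge1$, the term $k=1$ shows that this is at most $1-f_1^2(1-e^{-1/2})$. If $1/K\le d<1$, every odd $|k|\le1/d$ has $\|k(\theta-e\theta')\|_\pi=|k|d\le1$. Each such term falls short of $f_k^2$ by at least $f_k^2k^2d^2/4=d^2/\pi^2$. There are at least $1/(2d)$ of them, so the sum is at most $1-d/(2\pi^2)$. If $d<1/K$, the right side of (b) is negative. ∎

## Appendix C: Local evidence

Here we compute the probability of the labels when the teacher is already known to accuracy of order $1/\alpha$. At that scale only order $N$ examples are informative, which lets us apply a theorem for fixed load.

For a discrete variable $U$, write $\ell(U|W)=-\ln\mathbb P(U|W)$, evaluated at the realized values. Suppose $U,U'\in\{\pm1\}^P$ differ in each coordinate with probability at most $p\le1/2$. Expanding $\ell(U,U'|W)$ by the chain rule in both orders gives

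$$\mathbb E\,|\ell(U|W)-\ell(U'|W)|\le H(U|U',W)+H(U'|U,W)\le2PH_2(p).\tag{C1}$$

### 1. Randomly shifted boundaries

We use the following case of Theorem 1 of Ref. [4]. That theorem allows $\pm1$ inputs and channels that are integer-valued and continuous almost everywhere.

Let $z\sim\mathcal N(0,I_n)$. Take $(\alpha'+o(1))n$ uniform inputs $\mathbf x^\mu\in\{\pm1\}^n$ and i.i.d. offsets $v^\mu$ with a fixed, finitely supported law. Set $y^\mu=\operatorname{sgn}(v^\mu+z\cdot\mathbf x^\mu/\sqrt n)$. Then

$$\frac{H(y|X,v)}{n}\to\min_{0\le r<1}\Big\{-\frac{\ln(1-r)+r}{2}+\alpha'\,\mathbb E_{v,t}H_2\Big(\Phi\Big(\frac{v+\sqrt r\,t}{\sqrt{1-r}}\Big)\Big)\Big\},\tag{C2}$$

where $t\sim\mathcal N(0,1)$. To apply the theorem, regard $(v^\mu,y^\mu)$ as the channel output and subtract the entropy of the offsets from both sides.

**Proposition 3.** Let $n\to\infty$, $\omega\to0$, $P=o(n^2)$ and $P\omega/n\to R>0$. Let $z$ and $\mathbf x^\mu$ be as above, and let $u^\mu$ be independent uniform angles modulo $2\pi$. Define

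$$\zeta^\mu=S(u^\mu+\omega h^\mu),\qquad h^\mu=z\cdot\mathbf x^\mu/\sqrt n.$$

Then $\ell(\zeta|X,u)/n$ converges in probability to

$$m(R)=\min_{0<\nu\le1}\Big\{-\ln\nu-\frac{1-\nu^2}{2}+\frac{RC_H}{\pi}\nu\Big\}.$$

For $R\ge\pi/C_H$ we have $0\le m(R)-\ln R-c_0\le C/R^2$.

*Proof.* *Mean.* Write $u^\mu=\pi j^\mu+\omega v^\mu$, with $j^\mu$ an integer and $v^\mu$ uniform on $|v|\le\pi/(2\omega)$. Up to a known sign, $\zeta^\mu=S(\omega(v^\mu+h^\mu))$. Given $(X,u)$, each $h^\mu$ is exactly standard normal. Fix $M\ge1$.

If $|v^\mu|>M$, the label equals $\operatorname{sgn}v^\mu$ unless $|h^\mu|\ge|v^\mu|$. All such labels together carry entropy at most $n(R+o(1))\epsilon_M$, where

$$\epsilon_M=\frac1\pi\int_{|v|>M}H_2(2\Phi(-|v|))\,dv\longrightarrow0\quad\text{as }M\to\infty.$$

The number of remaining examples is binomial, with mean $(\alpha'+o(1))n$ for $\alpha'=2MR/\pi$. Its fluctuations change the entropy by $o(n)$, since each label carries at most $\ln2$.

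For these examples, round $v^\mu$ to a point $\bar v^\mu$ of a finite grid within a small distance $\tau$. Replace the label by $\operatorname{sgn}(\bar v^\mu+h^\mu)$. Each label changes with probability at most $\tau+o(1)$, so by Eq. (C1) the entropy changes by at most $2\alpha'nH_2(\tau)+o(n)$. Equation (C2) now applies.

The expectation in Eq. (C2) is the conditional entropy of a single label. Undoing the rounding therefore changes the last term by at most $2\alpha'H_2(\tau)$. That term then becomes

$$\frac R\pi\int_{-M}^M\mathbb E_tH_2\Big(\Phi\Big(\frac{v+\sqrt r\,t}{\sqrt{1-r}}\Big)\Big)dv.$$

Extending the integral to $\mathbb R$ adds at most $R\epsilon_M$ and gives $RC_H\sqrt{1-r}/\pi$. These errors are uniform in $r$. Letting $n\to\infty$, then $\tau\to0$, then $M\to\infty$ shows that $H(\zeta|X,u)/n\to m(R)$, with $\nu=\sqrt{1-r}$.

*Variance.* Let $t^\mu=u^\mu+\omega h^\mu$ modulo $2\pi$. The pairs $(\mathbf x^\mu,t^\mu)$ are i.i.d. and independent of $z$. With $\varphi_n$ the standard Gaussian density,

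$$Z:=\mathbb P(\zeta|X,u)=\int\varphi_n(z+y)\prod_\mu\mathbf 1\Big\{S\Big(t^\mu+\frac{\omega\,y\cdot\mathbf x^\mu}{\sqrt n}\Big)=S(t^\mu)\Big\}\,dy.$$

At fixed pairs, $-\nabla_z\ln Z$ is the posterior mean of $z$, whose mean square norm is at most $n$.

Let $Z_\mu$ be the same integral without the $\mu$th factor. Then $Z/Z_\mu$ is the conditional probability of $\zeta^\mu$ given $X$, $u$ and the other labels. Hence $\mathbb E\ln^2(Z/Z_\mu)\le2\max_{p\le1}p\ln^2p\le2$.

The Efron–Stein and Gaussian Poincaré inequalities [16] give $\operatorname{Var}\ln Z\le n+2P=o(n^2)$.

*Large $R$.* Dropping the term $\nu^2/2$ gives the lower bound on $m(R)$. Choosing $\nu=\pi/(RC_H)$ gives the upper bound. ∎

### 2. Coupling to the spherical teacher

From here to the end of Appendix D, $\lambda\to\infty$ and $\alpha\asymp\ln\Lambda$ unless stated otherwise. Fix $R\ge\pi/C_H$ and set $\omega=R/\alpha\to0$.

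Draw $\theta_0$ uniformly on the sphere of radius $\lambda_0=\sqrt{\lambda^2-\omega^2}$. Draw $\delta\sim\mathcal N(0,\omega^2I/N)$ independently, and put

$$\tilde\theta=\theta_0+\delta,\qquad\theta=\lambda\tilde\theta/\|\tilde\theta\|.$$

By rotational invariance $\theta$ has law $\mu$, and we take it as the teacher. Since $\|\theta-\tilde\theta\|\le|2\theta_0\cdot\delta+\|\delta\|^2-\omega^2|/\lambda$,

$$\mathbb E\|\theta-\tilde\theta\|^2\le6\omega^2/N.\tag{C3}$$

Let $\tilde\xi$ be the labels that $\tilde\theta$ assigns to $X$.

**Proposition 4.** Both $\ell(\xi|\theta_0,X)$ and $\ell(\tilde\xi|\theta_0,X)$ equal $Nm(R)+o_P(N)$. Moreover, $\ell(\xi|X)=\ell(\tilde\xi|X)+o_P(N)$.

*Proof.* Given $\theta_0$, let $G$ be the distribution function of $T^\mu=\theta_{0,B}\cdot\mathbf x^\mu_B$ reduced to $[0,2\pi)$. With independent uniform variables $U^\mu\in[0,1]$, set

$$\psi^\mu=2\pi\big[(1-U^\mu)G(T^\mu-)+U^\mu G(T^\mu)\big].$$

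This angle is exactly uniform, is independent of $\mathbf x_A^\mu$, and satisfies $|\psi^\mu-T^\mu|\le2\pi\operatorname{disc}T^\mu$.

Thus $u^\mu=\psi^\mu+\theta_{0,A}\cdot\mathbf x_A^\mu$ is uniform and independent of $(\mathbf x_A^\mu,\theta_0,\delta)$. If $\theta_0$ is regular, $u^\mu$ lies within $C/K$ of $\theta_0\cdot\mathbf x^\mu$ modulo $2\pi$.

Define $\zeta^\mu=S(u^\mu+\delta_A\cdot\mathbf x_A^\mu)$ and $W=(\theta_0,X,U)$. These labels follow the model of Proposition 3, with $n=|A|=(1-o(1))N$ and scale $\omega\sqrt{n/N}$. Therefore

$$\ell(\zeta|W)=\ell(\zeta|X_A,u)=Nm(R)+o_P(N).$$

The phase defining $\zeta^\mu$ is uniform. On the event that $\theta_0$ is regular, it differs from $\theta\cdot\mathbf x^\mu$ and from $\tilde\theta\cdot\mathbf x^\mu$ by quantities of mean square

$$O\big(\omega^2/N+\omega^2|B|/N+K^{-2}\big)=O(1/K).$$

For the labels to differ, this difference must exceed $K^{-1/3}$, or the uniform phase must lie within $K^{-1/3}$ of $\pi\mathbb Z$, or $\theta_0$ must be irregular. Any two of $\xi^\mu,\tilde\xi^\mu,\zeta^\mu$ therefore differ with probability $p=O(K^{-1/3})$.

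Since $\alpha H_2(p)\to0$, Eq. (C1) gives all three claims. Here we use that conditioning on $U$ does not affect the law of $\xi$ or $\tilde\xi$ given $(\theta_0,X)$. ∎

## Appendix D: Free entropy and first-order transition

Here we combine the preceding estimates. The first-moment bound for distant students is the usual tool for all-or-nothing transitions [7]. The additive accuracy in $\alpha$ comes from Proposition 4, through matching upper and lower bounds on the aligned branch.

Write $a=a(\alpha)$ and

$$b=H_\pi(\sigma)-\frac12\ln\frac{2\pi e\omega^2}{N}=\ln\frac{\alpha\lambda_{\rm eff}}{R}.$$

By Proposition 3,

$$a\le b+m(R)\le a+C/R^2.\tag{D1}$$

**Proposition 5 (Lower bounds).** For every $\epsilon>0$, w.h.p. $V_N\ge e^{-\epsilon N}\max\{2^{-P},e^{-Na}\}$.

*Proof.* Let $Q(\cdot|X)$ be any probability distribution on label sequences. Summing over sequences shows that

$$\mathbb P\big[\mathbb P(\xi|X)<e^{-\epsilon N}Q(\xi|X)\big]\le e^{-\epsilon N},\tag{D2}$$

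and the same holds for $\tilde\xi$. The uniform $Q$ gives the first bound.

For the second, let $p(y)=\pi^{-2}\prod_{j\le N-2}p_\sigma(y_j)$, extended periodically. Draw $y\in[0,\pi)^N$ with density $p$. Let $Q$ be the law of its labels multiplied by one fair global sign. By Eq. (2),

$$Q(\tilde\xi|X)\ge\frac12\int_{\|\delta'\|_\infty<\pi/2}p(\theta_0+\delta')\prod_\mu\mathbf 1\{g_{\theta_0+\delta'}(\mathbf x^\mu)=\tilde\xi^\mu\}\,d\delta'.$$

Let $\varphi_\omega$ be the density of $\delta$. Let $E$ be the event that $\|\delta\|_\infty<\pi/2$ and $p(\theta_0+\delta)\ge e^{-N(b+\epsilon)}\varphi_\omega(\delta)$.

Convolution preserves the density bound of Proposition 1(a), so Proposition 1(c) applies to $\tilde\theta$. Also $\ln\varphi_\omega(\delta)=-\frac N2\ln(2\pi e\omega^2/N)+o_P(N)$. Hence $E$ holds w.h.p.

Restricting the integral to $E$ gives

$$Q(\tilde\xi|X)\ge\tfrac12\,e^{-N(b+\epsilon)}\,\mathbb P(\tilde\xi|\theta_0,X)\,\mathbb P(E|\theta_0,X,\tilde\xi).$$

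The last factor exceeds $1/2$ w.h.p. Equations (D1) and (D2) and Proposition 4 now yield, w.h.p.,

$$-\ln V_N=\ell(\xi|X)\le N(a+C/R^2+3\epsilon).$$

Since $R$ and $\epsilon$ are arbitrary, the claim follows. ∎

Let $\theta'$ be a Gibbs student. Its marginal law is $\mu$, so $\theta$ and $\theta'$ are both regular w.h.p. We call a regular pair *uncorrelated* if it has no resonance, and *aligned* if $D\le C_1/\alpha$. The absolute constant $C_1\ge1$ is chosen in the next proof.

**Proposition 6 (Dichotomy).** W.h.p. $(\theta,\theta')$ is uncorrelated or aligned. For every $\epsilon>0$, w.h.p. $V_N\le2^{-P}e^{\epsilon N}$ in the first case and $V_N\le e^{-N(a-\epsilon)}$ in the second.

*Proof.* For a set $\mathcal S$ of pairs and $V_0>0$, the definition of the posterior gives

$$\mathbb P[(\theta,\theta')\in\mathcal S,\ V_N\ge V_0]\le V_0^{-1}\iint_{\mathcal S}(1-D)^P\,d\mu\,d\mu.\tag{D3}$$

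Since $2D\ge1-|\Gamma|$ and $K^{-1/2}\le1/\alpha$, Proposition 2(b) implies, for regular pairs,

$$\min\{1,d\}\le\frac{3}{c_1}\max\{D,1/\alpha\}.\tag{D4}$$

*Intermediate pairs.* Take $V_0=e^{-N(a+1)}\ge(C\alpha\Lambda)^{-N}$. By Proposition 5, $V_N\ge V_0$ w.h.p.

Consider regular pairs with $D<c_1/3$ and $t/\alpha<D\le2t/\alpha$, where $t=2^jC_1$ and $j\ge0$. By Eq. (D4) they have $d\le Ct/\alpha$. By Proposition 1(b) they have measure at most $(Ct/\alpha\Lambda)^N$. Their contribution to Eq. (D3) is at most $(Cte^{-t})^N$. For large $C_1$, the sum over $j$ tends to zero.

Pairs with a resonance have measure at most $(K+1)^2(Cr_0/\Lambda)^N$. Those among them with $D\ge c_1/3$ contribute at most

$$(K+1)^2\big(C\alpha r_0e^{-c_1\alpha/3}\big)^N.$$

This tends to zero because $\alpha\asymp\ln\Lambda$ and $r_0=O(\sqrt{\ln\Lambda})$. The dichotomy follows.

*Uncorrelated pairs.* Take $V_0=2^{-P}e^{\epsilon N}$. By Proposition 2(a), the right side of Eq. (D3) is at most $e^{-\epsilon N}(1+K^{-1/2})^P$, which tends to zero.

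*Aligned pairs.* Choose $R\ge6C_1/(c_1\epsilon)$. By Eq. (C3), $\|\theta-\theta_0\|\le(1+\epsilon/2)\omega$ w.h.p. By Eq. (D4), alignment then implies the first condition below:

$$d(\theta_0,\theta')\le(1+\epsilon)\omega,\qquad\prod_{j\le N-2}p_{\sigma_0}(\theta_{0,j})\le e^{-N(H_\pi(\sigma)-\epsilon)},\qquad\mathbb P(\xi|\theta_0,X)\le e^{-N(m(R)-\epsilon)}.$$

Here $\sigma_0=\lambda_0/\sqrt N$. The second and third conditions hold w.h.p. by Propositions 1(c) and 4.

For fixed $\theta'$, Proposition 1(a) bounds the measure of the points $\theta_0$ obeying the first two conditions by

$$4\sqrt N\,e^{-N(H_\pi(\sigma)-\epsilon)}\Big(\frac{2\pi e(1+\epsilon)^2\omega^2}{N-2}\Big)^{(N-2)/2}\le e^{-N(b-2\epsilon)+O(\ln N)}.$$

For fixed $X$, at most $e^{N(a-5\epsilon)}$ label sequences have $V_N\ge e^{-N(a-5\epsilon)}$. Given $(X,\xi)$, the student is independent of $\theta_0$. We sum over these sequences and integrate first over $\theta_0$, then over $\theta'$. The probability that all three conditions hold together with $V_N\ge e^{-N(a-5\epsilon)}$ is at most

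$$e^{N(a-5\epsilon)}\,e^{-N(m(R)-\epsilon)}\,e^{-N(b-2\epsilon)+O(\ln N)}\le e^{-2\epsilon N+O(\ln N)},$$

by Eq. (D1). Rescaling $\epsilon$ completes the proof. ∎

**Theorem 1 (Free entropy).** If $\lambda_N\to\infty$ and $\alpha/\ln\Lambda$ stays bounded away from $0$ and $\infty$, then Eq. (7) holds.

*Proof.* Proposition 5 gives the lower bound on $V_N$, and Proposition 6 gives the upper bound. ∎

**Theorem 2 (First-order transition).** Let $\lambda_N\to\infty$, fix $\eta>0$, and define $\alpha_{\rm eq}$ by Eq. (8).

(a) If $\alpha\le\alpha_{\rm eq}-\eta$, every learner has error at least $1/2-o(1)$.

(b) If $\alpha\ge\alpha_{\rm eq}+\eta$, then $\mathbb ED(\theta,\theta')\to0$ for a Gibbs student. If also $\alpha=O(\ln\Lambda)$, then $D(\theta,\theta')\le C_1/\alpha$ w.h.p.

*Proof.* Let $\bar g(\mathbf x)$ be the posterior mean of $g_\theta(\mathbf x)$. Teacher and student are independent given the data, so $\mathbb E\Gamma=\mathbb E\bar g^2$. This quantity is nondecreasing in $P$, because $\bar g$ is a martingale.

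Any prediction $f\in\{\pm1\}$ obeys $\mathbb Efg_\theta=\mathbb Ef\bar g\le(\mathbb E\Gamma)^{1/2}$. For (a) it therefore suffices to show $\mathbb E\Gamma\to0$ at $P=\lfloor(\alpha_{\rm eq}-\eta)N\rfloor$. For (b) it suffices to treat $\alpha=O(\ln\Lambda)$.

We have $\alpha_{\rm eq}\asymp\ln\Lambda$, and $\alpha\ln2-a(\alpha)$ has slope at least $1/2$ for $\alpha\ge6$.

In case (a), this gives $a\ge\alpha\ln2+\eta/2$. The upper bound for aligned pairs in Proposition 6 then contradicts Proposition 5. So w.h.p. the pair is uncorrelated, and $|\Gamma|\le K^{-1/2}$.

In case (b), $a\le\alpha\ln2-\eta/2$. The same comparison excludes uncorrelated pairs, so w.h.p. the pair is aligned. ∎

Solving Eq. (8) gives

$$\alpha_{\rm eq}=\log_2\lambda_{\rm eff}+\log_2\log_2\lambda_{\rm eff}+c_0/\ln2+o(1).$$

Inserting $\lambda_{\rm eff}\sim\sqrt{\pi N/2e}$ yields Eq. (9).

## Appendix E: Reduction from learning with errors

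Here we prove the computational lower bound. The problem $\mathrm{LWE}(k,q,\chi)$ is to distinguish samples $(\mathbf b,\mathbf t\cdot\mathbf b+e\bmod q)$ from uniform elements of $\mathbb Z_q^{k+1}$. The secret $\mathbf t$ and the vectors $\mathbf b$ are uniform in $\mathbb Z_q^k$, and the errors $e\sim\chi$ are independent. The *advantage* of a test is the difference between its two acceptance probabilities.

**Theorem 3 (Reduction).** Let $q\ge N$ be an odd prime. Let $\chi$ be an efficiently samplable law on $\mathbb Z$ with $\mathbb E|e|\le\beta$, where $\beta\ge1$. Put $n=\lceil(k+2)\log_2q\rceil$, and assume

$$\Lambda^2\ge60\,n\ln q.$$

Suppose a learner uses $P\ge1$ examples and time $T$, and has error at most $1/2-\gamma$. Then $\mathrm{LWE}(k,q,\chi)$ can be distinguished from $P+1$ samples, in time $T+\mathrm{poly}(P,q,\ln\lambda)$, with advantage at least

$$\frac{\gamma}{n+1}-\frac{CP\beta}{q}.$$

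The test is classical if the learner is.

*Proof.* *Block phases.* The hypothesis gives $2\le n\le N/60$. Partition the coordinates into blocks $B_1,\dots,B_n$, each of size at least $\lfloor N/n\rfloor\ge N/(2n)$. Draw $\mathbf u\sim\mu$, and define

$$\phi_j(\mathbf x)=\Big\lfloor\frac q{2\pi}\,\mathbf u_{B_j}\cdot\mathbf x_{B_j}\Big\rfloor\bmod q.$$

For $y\ge0$ we have $(1+e^{-2y})/2\le e^{-(2/5)\min\{y,1\}}$. Apply Proposition 1(a) to $\lfloor N/n\rfloor$ coordinates of a block. For every integer $l\ge1$,

$$\mathbb E\,\rho(l\mathbf u_{B_j})^2\le2\sqrt N\Big(\frac{1+e^{-2l^2\sigma^2}}2\Big)^{\lfloor N/n\rfloor}\le2\sqrt N\,e^{-\Lambda^2/(5n)}\le2\sqrt N\,q^{-12}.$$

Equation (A3) with $L=q^5$ bounds the mean discrepancy of $\mathbf u_{B_j}\cdot\mathbf x_{B_j}$ by $Cq^{-5}$. By Markov's inequality, with probability $1-O(1/q)$ over $\mathbf u$, every $\phi_j$ takes each value with probability within $q^{-2}$ of $1/q$.

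*Sampling inputs.* Given $\mathbf a\in\mathbb Z_q^n$, generate each block $\mathbf x_{B_j}$ by drawing uniform signs until $\phi_j=a_j$. Stop after at most $q^2$ attempts. For $\mathbf u$ as above, a block fails with probability at most $e^{-q/2}$.

If $\mathbf a$ is uniform, the resulting pair $(\mathbf x,\mathbf a)$ is within total variation distance $O(n/q)$ of $(\mathbf x,\phi(\mathbf x))$ with $\mathbf x$ uniform.

*The test.* The test receives pairs $(\mathbf a^\mu,y^\mu)$ for $\mu=1,\dots,P+1$. It draws $\mathbf u$ and converts each $\mathbf a^\mu$ into an input $\mathbf x^\mu$. It trains the learner on the first $P$ pairs $(\mathbf x^\mu,y^\mu)$, and accepts if the prediction on $\mathbf x^{P+1}$ equals $y^{P+1}$.

Let $S_q(j)=S(2\pi j/q)$ for $j\in\mathbb Z_q$. We follow the acceptance probability through five distributions. Steps 1–4 are the lossy-mode argument of Refs. [13,14], which we include to keep the parameters explicit.

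*Step 0.* Take $\mathbf s$ uniform in $\{\pm1\}^n$, each $\mathbf a^\mu$ uniform, and $y^\mu=S_q(\mathbf s\cdot\mathbf a^\mu)$. Define a teacher by $\theta_{B_j}=s_j\mathbf u_{B_j}$. It has exactly the law $\mu$.

When $\mathbf a=\phi(\mathbf x)$,

$$\theta\cdot\mathbf x\equiv\frac{2\pi}{q}(\mathbf s\cdot\mathbf a+\vartheta)\pmod{2\pi},\qquad|\vartheta|\le n.$$

Thus $y=g_\theta(\mathbf x)$ unless $\mathbf s\cdot\mathbf a$ lies within $n$ of a multiple of $q/2$. Since $\mathbf s\cdot\mathbf a$ is uniform, this has probability $O(n/q)$. The test therefore accepts with probability at least $1/2+\gamma-O(Pn/q)$.

*Step 1.* Replace $\mathbf a^\mu$ by $M^{\mathsf T}\mathbf b^\mu+\mathbf e^\mu$, still with $y^\mu=S_q(\mathbf s\cdot\mathbf a^\mu)$. Here $M\in\mathbb Z_q^{k\times n}$ and $\mathbf b^\mu\in\mathbb Z_q^k$ are uniform, and $\mathbf e^\mu\sim\chi^n$. Making this replacement one coordinate at a time gives $n$ LWE tests, whose secrets are the columns of $M$.

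*Step 2.* Put $\mathbf t=M\mathbf s$, so that $\mathbf s\cdot\mathbf a^\mu=\mathbf t\cdot\mathbf b^\mu+\mathbf s\cdot\mathbf e^\mu$. Replace $y^\mu$ by $S_q(\mathbf t\cdot\mathbf b^\mu+e_0^\mu)$, with fresh $e_0^\mu\sim\chi$.

Except when $\mathbf t=0$, which has probability $q^{-k}$, the product $\mathbf t\cdot\mathbf b^\mu$ is uniform and independent of the errors. Also $\mathbb E|\mathbf s\cdot\mathbf e^\mu-e_0^\mu|\le(n+1)\beta$. The acceptance probability changes by $O(Pn\beta/q)$.

*Step 3.* The signs now enter only through $\mathbf t$. Since $q$ is an odd prime, the maps $\mathbf s\mapsto M\mathbf s$ form a universal hash family. By the leftover hash lemma [17], $(M,M\mathbf s)$ is within $\frac12(q^k2^{-n})^{1/2}\le1/q$ of uniform. We may thus take $\mathbf t$ uniform and independent of $M$, at a cost of $1/q$.

*Step 4.* Replace each $\mathbf t\cdot\mathbf b^\mu+e_0^\mu$ by an independent uniform element of $\mathbb Z_q$. This is one more LWE test. Now $y^{P+1}$ is independent of the prediction, and the acceptance probability is at most $1/2+1/q$.

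The $n+1$ LWE tests therefore have total advantage at least $\gamma-O(Pn\beta/q)$, which proves the bound.

Finally, the test only needs a rational approximation of $q\mathbf u/2\pi$ to $\ell^1$ accuracy $q^{-2}$. This changes phases and discrepancies by $O(q^{-3})$, which affects none of the estimates. ∎

Take for $\chi$ the Gaussian of standard deviation $2\sqrt k$ rounded to the integers, so that $\beta=3\sqrt k$ is admissible. We consider two standard assumptions, made against quantum circuits when the learner is quantum.

- *Polynomial hardness:* for polynomially bounded prime $q$, circuits of polynomial size have advantage $k^{-\omega(1)}$.
- *Subexponential hardness with exponent $\kappa\in(0,1)$:* for large $k$ and every prime $q\le2^{k^\kappa}$, circuits of size $2^{k^\kappa}$ have advantage less than $2^{-k^\kappa}$.

**Corollary 1.** Let $\ln\lambda\le\mathrm{poly}(N)$.

(a) Under polynomial hardness, if $\lambda\ge N^\epsilon$ for a fixed $\epsilon>0$, no polynomial-time learner has error at most $1/2-1/\mathrm{poly}(N)$.

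(b) Under subexponential hardness there are constants $c',C'>0$, independent of $N$, with the following property. Let $\Lambda\ge C'(\ln N)^{1+1/(2\kappa)}$ and $T_*=\exp(c'\Lambda^{2\kappa/(1+2\kappa)})$. For large $N$, every learner using at most $T_*$ time and examples has error greater than $1/2-1/T_*$.

*Proof.* (a) Take $k=\lfloor N^{\min\{\epsilon,1/2\}}\rfloor$ and a prime $q\in[N^J,2N^J]$. Then $n\ln q=O(k\ln^2N)=o(\Lambda^2)$, so Theorem 3 applies. For a large constant $J$ it gives advantage at least $\gamma/(2N)$ in time $\mathrm{poly}(k)$, a contradiction.

(b) Take $k=\lfloor c\Lambda^{2/(1+2\kappa)}\rfloor$ and a prime $q\in[2^{k^\kappa/J},\,2\cdot2^{k^\kappa/J}]$. Choose the constant $J$ so large that the test of Theorem 3 has size at most $2^{k^\kappa}$ whenever $T,P,N\le q$.

For small $c$ we have $60n\ln q\le Ck^{1+2\kappa}\le\Lambda^2$. For large $C'$ we have $q\ge N$. For small $c'$ we have $T_*\le q^{1/10}$, and also $n+1,\beta\le q^{1/10}$ for large $N$.

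A learner violating (b) would then give advantage at least $q^{-1/5}-Cq^{-4/5}\ge2^{-k^\kappa}$, a contradiction. ∎
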